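\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hess}{\mathcal{H}\mathrm{ess}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\hess}{\mathbf{h}}
\newcommand{\mx}{\mathsf{X}}
\newcommand{\nilp}{\mathsf{N}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dle}{\trianglelefteq}
\newcommand{\dge}{\trianglerighteq}
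\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\RPP}{RPP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\ytableausetup{centertableaux,boxsize=1.2em}

\begin{document}

\title[Components of parabolic and standard Hessenberg varieties]{Irreducible components of type $A$ parabolic and standard Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hessenberg varieties, Steinberg varieties, Springer fibers, invariant subspaces, jeu de taquin}

\begin{abstract}
The irreducible components of a type $A$ Springer fiber are indexed by standard Young tableaux. We extend this classification, for an arbitrary matrix $\mathsf{X}$, to all parabolic Hessenberg varieties and to the Hessenberg variety of the standard Hessenberg function $(2,3,\ldots,n,n)$. The first result describes every component of the variety of $\mathsf{X}$-invariant partial flags and answers a question of Precup and Tymoczko. The second contains the known semisimple and subregular cases, and it determines exactly when the standard Hessenberg variety is pure dimensional. Both follow from a criterion, in terms of dominance order, for when one subquotient in a flag of invariant subspaces can be deformed to a larger Jordan type.
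\end{abstract}

\maketitle

\section{Introduction}

Fix an $n\times n$ complex matrix $\mx$ and write $[n]=\{1,\ldots,n\}$. A \emph{Hessenberg function} is a nondecreasing map $\hess:[n]\to[n]$ with $\hess(j)\geq j$ for every $j$. Together they define the \emph{Hessenberg variety} $\Hess(\mx,\hess)$, whose points are the full flags $F_\bullet$ in $\C^n$ with $\mx F_j\subseteq F_{\hess(j)}$ for all $j$. Tymoczko's affine paving~\cite{Tymoczko-paving} computes the Betti numbers of these varieties, and hence the number of irreducible components of maximum dimension. However, Hessenberg varieties need not be pure dimensional~\cite{Tymoczko-pure}, and the Betti numbers do not detect the smaller components. In this paper we find all of the components, for every $\mx$, for two basic families of Hessenberg functions.

The model for such a result is the \emph{Springer fiber}, where $\hess(j)=j$ and $\mx=\nilp$ is nilpotent. If $\nilp$ has Jordan type $\lambda$, then recording the Jordan type of $\nilp$ on each $F_j$ attaches a standard tableau of shape $\lambda$ to each flag. Spaltenstein~\cite{Spaltenstein76} proved that these tableaux index the irreducible components, and that every component has dimension
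\[
n(\lambda):=\sum_{c\geq1}\binom{\lambda^t_c}{2}.
\]

Our first family replaces full flags by partial ones. For a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$ of $n$, the \emph{Steinberg variety} is
\[
\cp_\alpha(\mx):=\{0=V_0\subseteq V_1\subseteq\cdots\subseteq V_k=\C^n:\ \dim V_i/V_{i-1}=\alpha_i,\ \mx V_i\subseteq V_i\}.
\]
Its preimage in the full flag variety is the \emph{parabolic Hessenberg variety} $\Hess(\mx,\hess_\alpha)$, where $\hess_\alpha(j)$ is the least partial sum of $\alpha$ that is at least $j$. The two varieties have the same number of components~\cite{Precup-Tymoczko}. By work of Steinberg~\cite{Steinberg} and Shimomura~\cite{Shimomura80,Shimomura85}, the components of $\cp_\alpha(\nilp)$ of dimension $n(\lambda)$ are counted by the Kostka number $K_{\lambda\alpha}$. There can be components of smaller dimension, and when $K_{\lambda\alpha}=0$ there are no others. Digalaki~\cite{Digalaki} treats the components when $k=2$, and when $\lambda$ is a hook or has two rows. Precup and Tymoczko~\cite{Precup-Tymoczko} give a partial description in general and ask for a complete one.

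Our answer uses \emph{reverse plane partitions}, that is, fillings of a Young diagram that weakly increase along rows and down columns. For such a filling $T$, let $\sh_T(i,j)$ be the partition obtained by rectifying, with jeu de taquin, the entries $i+1,\ldots,j$ of $T$. The convention for equal entries is given in Definition~\ref{def.sh}. We write $\dle$ for dominance order, and $\mu\cup\nu$ for the partition whose parts are those of $\mu$ together with those of $\nu$.

\begin{thm}[Theorem~\ref{thm.steinberg} below]\label{thm.intro.parabolic}
Let $\nilp$ be nilpotent of Jordan type $\lambda$. The irreducible components of $\cp_\alpha(\nilp)$ are in bijection with the reverse plane partitions $T$ of shape $\lambda$ and content $\alpha$ such that, for every $i\in[k]$, the partition $\sh_T(i-1,i)$ is maximal in dominance order among the partitions $\tau$ of $\alpha_i$ satisfying
\[
\sh_T(0,i-1)\cup\tau\cup\sh_T(i,k)\ \dle\ \lambda.
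\]
The dimension of the component indexed by $T$ is $n(\lambda)$ minus the number of pairs of equal entries lying in a common column of $T$.
\end{thm}

Corollary~\ref{cor.parabolic} gives the resulting list for $\Hess(\mx,\hess_\alpha)$ with $\mx$ arbitrary.

Our second family comes from the \emph{standard} Hessenberg function $\hess_\Delta=(2,3,\ldots,n,n)$. It includes the Peterson variety and the permutohedral variety, both of which are irreducible. The components of $\Hess(\mx,\hess_\Delta)$ were found by Tymoczko~\cite{Tymoczko-pure} for nilpotent $\mx$ of rank one, by Insko and Precup~\cite{Insko-Precup} for semisimple $\mx$, and very recently by Gagnon, Woo, and Zhuang~\cite{GWZ} for subregular $\mx$. Tymoczko also asked whether Hessenberg varieties with banded Hessenberg function are always pure dimensional~\cite[Question~5.2]{Tymoczko-pure}, and Insko and Precup showed that this fails for $\hess_\Delta$. We treat all matrices at once.

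\begin{thm}[Theorem~\ref{thm.standard} and Corollary~\ref{cor.pure} below]\label{thm.intro.standard}
Let $\lambda^{(1)},\ldots,\lambda^{(m)}$ be the Jordan types of $\mx$ at its distinct eigenvalues.
\begin{enumerate}
\item Consider tuples of semistandard tableaux of shapes $\lambda^{(1)},\ldots,\lambda^{(m)}$ whose entries, taken together, form an interval $[k]$. The irreducible components of $\Hess(\mx,\hess_\Delta)$ are in bijection with those tuples in which, for every $i\in[k-1]$, some member $T$, of shape $\lambda$ and content $\alpha$, satisfies
\[
\sh_T(0,i-1)\cup(\alpha_i+\alpha_{i+1})\cup\sh_T(i+1,k)\ \ntrianglelefteq\ \lambda.
\]
The corresponding component has dimension $n-k+\sum_s n(\lambda^{(s)})$.
\item The variety $\Hess(\mx,\hess_\Delta)$ is pure dimensional if and only if at most one of the $\lambda^{(s)}$ has more than one part, and that partition has second or third part equal to~$1$.
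\end{enumerate}
\end{thm}

Both theorems rest on Theorem~\ref{thm.deform}, which concerns an arbitrary flag $V_\bullet\in\cp_\alpha(\nilp)$. Ranks of powers of $\nilp$ give an evident upper bound for the Jordan type of the $i$-th subquotient of any nearby flag. We prove that this bound is the only obstruction. Section~\ref{sec.notation} collects the facts we need about tableaux and invariant flags. Section~\ref{sec.deform} proves Theorem~\ref{thm.deform}, and Section~\ref{sec.components} deduces the two classifications from it. We end with some questions in Section~\ref{sec.open}.

\section{Notation and preliminaries}\label{sec.notation}

All varieties are complex and reduced, and they may be reducible. We often use Krull's theorem in the following form: if a closed subset of an irreducible variety $Z$ is locally defined by $e$ equations, then each of its components has dimension at least $\dim Z-e$.

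\subsection{Partitions and reverse plane partitions}

For a partition $\lambda$, let $\lambda^t$ be its transpose, $\ell(\lambda)$ its number of parts, and $m_c(\lambda)$ its number of parts equal to $c$. For $c\geq0$ put
\[
r_c(\lambda):=\sum_j\max(\lambda_j-c,0).
\]
Then $r_c(\mu\cup\nu)=r_c(\mu)+r_c(\nu)$, and
\begin{equation}\label{eq.second.difference}
r_{c-1}(\lambda)-2r_c(\lambda)+r_{c+1}(\lambda)=m_c(\lambda)\qquad(c\geq1).
\end{equation}
For partitions of the same size, $\mu\dle\lambda$ holds if and only if $r_c(\mu)\leq r_c(\lambda)$ for all $c$. In that case $\mu_1\leq\lambda_1$ and $\ell(\mu)\geq\ell(\lambda)$. Moreover
\begin{equation}\label{eq.strict}
\mu\dle\lambda\ \text{ and }\ \mu\neq\lambda\quad\Longrightarrow\quad n(\mu)>n(\lambda).
\end{equation}
Set $\langle\mu,\nu\rangle:=\sum_c\mu^t_c\nu^t_c$. Since $(\mu\cup\nu)^t=\mu^t+\nu^t$, we have
\begin{equation}\label{eq.n.union}
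n(\mu\cup\nu)=n(\mu)+n(\nu)+\langle\mu,\nu\rangle.
\end{equation}
See~\cite[Chapter~I]{Macdonald} for partitions and~\cite{Fulton} for jeu de taquin.

Compositions $\alpha=(\alpha_1,\ldots,\alpha_k)$ are allowed to have zero parts, and $(0)$ denotes the empty partition. Let $\RPP(\lambda,\alpha)$ be the set of reverse plane partitions of shape $\lambda$ with $\alpha_i$ entries equal to $i$. For $T\in\RPP(\lambda,\alpha)$, let $\rep(T)$ be the number of pairs of boxes that lie in the same column and have the same entry. Thus $T$ is semistandard exactly when $\rep(T)=0$.

\begin{definition}\label{def.sh}
Let $T\in\RPP(\lambda,\alpha)$. Number the boxes of $T$ in increasing order of their entries. Among boxes with equal entries, take the columns from left to right, and go down each column. The result is a standard tableau $\std(T)$. For $0\leq i\leq j\leq k$, restrict $\std(T)$ to the boxes whose entry in $T$ lies in $\{i+1,\ldots,j\}$. We let $\sh_T(i,j)$ be the shape of the jeu de taquin rectification of this skew tableau.
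\end{definition}

Equivalently, $\sh_T(i,j)$ is the Robinson--Schensted shape of the word obtained by reading the columns of the skew tableau from left to right, each from bottom to top. In particular, $\sh_T(0,j)$ is the shape occupied by the entries at most $j$. For $\sh_T(i-1,i)$, the word is a concatenation of decreasing runs, one for each column, and each run uses larger letters than the runs before it. By Greene's theorem, the column lengths of $\sh_T(i-1,i)$ are therefore the numbers of entries $i$ in the columns of $T$, sorted into decreasing order. Hence
\begin{equation}\label{eq.rep}
\rep(T)=\sum_{i=1}^k n\bigl(\sh_T(i-1,i)\bigr).
\end{equation}

\subsection{Nilpotent modules and their flag varieties}

Let $R=\C[z]$. By a \emph{module} we mean a finite-dimensional $R$-module on which $z$ acts nilpotently. Every module $V$ is isomorphic to $M_\lambda:=\bigoplus_jR/(z^{\lambda_j})$ for a unique partition $\lambda=\type(V)$. The linear dual $V^*$ is a module of the same type. We have
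\[
\dim z^cM_\lambda=r_c(\lambda)\qquad\text{and}\qquad\dim\Hom_R(M_\mu,M_\lambda)=\langle\mu,\lambda\rangle.
\]
If $A\subseteq V$ is a submodule, then the diagrams of $\type(A)$ and $\type(V/A)$ are contained in that of $\type(V)$; see~\cite[Chapter~II]{Macdonald}. Also
\begin{equation}\label{eq.rank}
\dim z^cV=\dim(A\cap z^cV)+\dim z^c(V/A)\geq\dim z^cA+\dim z^c(V/A).
\end{equation}
Applying this twice shows that, for submodules $A\subseteq B\subseteq V$,
\begin{equation}\label{eq.union}
\type(A)\cup\type(B/A)\cup\type(V/B)\ \dle\ \type(V).
\end{equation}

We write $\cp_\alpha(V)$ for the Steinberg variety of the operator $z$ on $V$, and $\cb(V)$ for the Springer fiber $\cp_{(1,\ldots,1)}(V)$. Rank is lower semicontinuous, so each condition $\type(V_j/V_i)\dge\tau$ defines an open subset of $\cp_\alpha(V)$. On an irreducible subvariety $Z$, the type of $V_j/V_i$ is constant on a dense open set. We call its value there the \emph{generic type} of $V_j/V_i$ on $Z$. It dominates the type of $V_j/V_i$ at every point of the closure of~$Z$.

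\subsection{The stratification by Jordan types}

Let $V$ have type $\lambda$. For $T\in\RPP(\lambda,\alpha)$, put
\[
\cp_T:=\{V_\bullet\in\cp_\alpha(V):\type(V_i)=\sh_T(0,i)\text{ for all }i\}.
\]
These locally closed sets partition $\cp_\alpha(V)$. When $S$ is a standard tableau we write $\cb_S$ for $\cp_S$. We use the following two known facts about Springer fibers.

\begin{prop}[Spaltenstein~\cite{Spaltenstein76}; van Leeuwen~{\cite[\S\S2--4]{vanLeeuwen}}]\label{prop.springer}
Let $S$ be a standard tableau of shape $\lambda$.
\begin{enumerate}
\item The set $\cb_S$ is irreducible of dimension $n(\lambda)$.
\item For $a\leq b$, the generic type of $F_b/F_a$ for $F_\bullet\in\cb_S$ is $\sh_S(a,b)$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem.upper}
Let $Z\subseteq\cp_\alpha(V)$ be an irreducible subvariety on which $V_i/V_{i-1}$ has generic type $\nu^i$. Then $\dim Z\leq n(\lambda)-\sum_in(\nu^i)$.
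\end{lemma}

\begin{proof}
The fiber of the projection $\cb(V)\to\cp_\alpha(V)$ over $V_\bullet$ is $\prod_i\cb(V_i/V_{i-1})$. Over a dense open subset of $Z$ this has dimension $\sum_in(\nu^i)$, while $\dim\cb(V)=n(\lambda)$.
\end{proof}

Decompositions of Steinberg varieties by Jordan type go back to Shayman~\cite{Shayman} and Shimomura~\cite{Shimomura85}; see also~\cite{Fresse}. We derive the properties that we need from Proposition~\ref{prop.springer}.

\begin{prop}\label{prop.strata}
For $T\in\RPP(\lambda,\alpha)$, the set $\cp_T$ is irreducible of dimension $n(\lambda)-\rep(T)$, and the generic type of $V_j/V_i$ on it is $\sh_T(i,j)$. The image of $\cb_{\std(T)}$ is dense in $\cp_T$.
\end{prop}

\begin{proof}
The projection $\cb(V)\to\cp_\alpha(V)$ maps $\cb_{\std(T)}$ into $\cp_T$, so $\cp_T$ is nonempty. Identify $V$ with $M_\lambda$. Sequences of injective homomorphisms
\[
M_{\sh_T(0,1)}\to M_{\sh_T(0,2)}\to\cdots\to M_{\sh_T(0,k)}=V
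\]
form an open subset of a vector space, and taking images in $V$ maps this set onto $\cp_T$. Thus $\cp_T$ is irreducible.

Let $Z$ be the closure in $\cp_T$ of the image of $\cb_{\std(T)}$. By Proposition~\ref{prop.springer}(2), the generic type of $V_j/V_i$ on $Z$ is $\sh_T(i,j)$. By~\eqref{eq.rep}, the general fiber of $\cb_{\std(T)}\to Z$ has dimension at most $\rep(T)$. Hence $\dim Z\geq n(\lambda)-\rep(T)$. The generic types on $\cp_T$ dominate those on $Z$, so Lemma~\ref{lem.upper} and~\eqref{eq.strict} give $\dim\cp_T\leq n(\lambda)-\rep(T)$. Therefore $Z=\cp_T$, and all the claims follow.
\end{proof}

Every irreducible component of $\cp_\alpha(V)$ is the closure of some $\cp_T$. In particular, equality holds in Lemma~\ref{lem.upper} whenever $Z$ is a component.

\section{Deformations of a flag in a fixed module}\label{sec.deform}

For $i\in[k]$ and a partition $\tau$ of $\alpha_i$, consider the open set
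\[
\cu_{i,\tau}:=\{V_\bullet\in\cp_\alpha(V):\type(V_i/V_{i-1})\dge\tau\}.
\]
This section is devoted to computing its closure.

\begin{thm}\label{thm.deform}
Let $V$ be a module of type $\lambda$. A flag $V_\bullet\in\cp_\alpha(V)$ lies in the closure of $\cu_{i,\tau}$ if and only if
\begin{equation}\label{eq.criterion}
\type(V_{i-1})\cup\tau\cup\type(V/V_i)\ \dle\ \lambda.
\end{equation}
\end{thm}

Condition~\eqref{eq.criterion} holds on $\cu_{i,\tau}$ by~\eqref{eq.union}. It is a closed condition, because it consists of upper bounds for sums of ranks. This proves the ``only if'' direction. We divide the converse into two statements.

\begin{prop}\label{prop.steps}
The following hold.
\begin{enumerate}
\item Theorem~\ref{thm.deform} is true when $k=3$ and $i=2$, that is, for pairs of submodules $A\subseteq B$ of $V$.
\item Let $V_\bullet\in\cp_\alpha(V)$. If the pair $(V_{i-1},V_i)$ lies in the closure of the set of pairs $(A,B)$ with $\type(B/A)\dge\tau$, then $V_\bullet$ lies in the closure of $\cu_{i,\tau}$.
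\end{enumerate}
\end{prop}

For (1), a dimension count suffices when $V$ has enough Jordan blocks of each size to account for those of both $A$ and $V/B$ (Lemma~\ref{lem.enough}). Otherwise we add a Jordan block to $V$ (Lemma~\ref{lem.enlarge}), deform the pair in the larger module, and project back. Statement (2) needs an argument because the types of $A$ and $V/B$ may change during the deformation, so that given flags in these two modules need not extend along it. Lemma~\ref{lem.family} deals with this.

\medskip

We start with pairs. Fix submodules $A\subseteq B\subseteq V$, and write
\[
\mu=\type(A),\qquad\rho=\type(V/B),\qquad\lambda=\type(V).
\]
Let $\gamma=(\dim A,\dim B/A,\dim V/B)$, so that $(A,B)$ is a point of $\cp_\gamma(V)$. Define
\[
\beta_c=\beta_c(V,A,B):=r_c(\lambda)-r_c(\mu)-r_c(\rho)\qquad(c\geq0).
\]
These integers are nonnegative by~\eqref{eq.union}, and they vanish for large $c$. For a partition $\tau$ of $\dim B/A$, condition~\eqref{eq.criterion} reads
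\begin{equation}\label{eq.beta}
r_c(\tau)\leq\beta_c\quad\text{for all }c\geq0.
\end{equation}

\begin{lemma}\label{lem.enough}
Suppose $\lambda=\mu\cup\sigma\cup\rho$ for some partition $\sigma$. Then $(A,B)$ lies in the closure of the set of pairs $(A',B')\in\cp_\gamma(V)$ with $\type(B'/A')=\sigma$.
\end{lemma}

\begin{proof}
Let $W\subseteq\Hom_R(A,V)\times\Hom_R(V,V/B)$ be the set of pairs $(\iota,\pi)$ such that $\iota$ is injective, $\pi$ is surjective, and $\pi\iota=0$. Let $W_0$ be a component of $W$ through the point given by the inclusion and the quotient map. The equation $\pi\iota=0$ takes values in $\Hom_R(A,V/B)$, so Krull's theorem gives
\[
\dim W_0\geq\langle\mu,\lambda\rangle+\langle\lambda,\rho\rangle-\langle\mu,\rho\rangle.
\]
Each nonempty fiber of the morphism $W\to\cp_\gamma(V)$, $(\iota,\pi)\mapsto(\im\iota,\ker\pi)$, is an orbit of $\Aut_R(A)\times\Aut_R(V/B)$. This group has dimension $\langle\mu,\mu\rangle+\langle\rho,\rho\rangle$. Let $Z$ be the closure of the image of $W_0$. Using $\lambda^t=\mu^t+\sigma^t+\rho^t$ and~\eqref{eq.n.union}, we obtain
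\begin{align*}
\dim Z&\geq\langle\mu,\lambda\rangle+\langle\lambda,\rho\rangle-\langle\mu,\rho\rangle-\langle\mu,\mu\rangle-\langle\rho,\rho\rangle\\
&=\langle\mu,\sigma\rangle+\langle\sigma,\rho\rangle+\langle\mu,\rho\rangle\\
&=n(\lambda)-n(\mu)-n(\sigma)-n(\rho).
\end{align*}
The generic types of the three subquotients on $Z$ are $\mu$, $\nu$, and $\rho$, for some partition $\nu$. Lemma~\ref{lem.upper} now gives $n(\nu)\leq n(\sigma)$, while~\eqref{eq.union} gives $\nu\dle\sigma$. By~\eqref{eq.strict}, $\nu=\sigma$. Since $(A,B)\in Z$, the lemma follows.
\end{proof}

Taking annihilators replaces $(V,A,B)$ by the \emph{dual triple} $(V^*,B^\perp,A^\perp)$. This operation is an isomorphism between the corresponding varieties of pairs. It exchanges $\mu$ and $\rho$, and it preserves the numbers $\beta_c$ and the type of the middle subquotient.

\begin{lemma}\label{lem.enlarge}
Suppose $m_c(\mu)+m_c(\rho)>m_c(\lambda)$ for some $c\geq1$. After possibly passing to the dual triple, there are modules $A^+\subseteq B^+\subseteq V^+$ and a surjective homomorphism $q:V^+\to V$ such that $q$ maps $A^+$ and $B^+$ isomorphically onto $A$ and $B$, and
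\[
\beta_d(V^+,A^+,B^+)=\begin{cases}\beta_d-1&\text{if }d=c,\\ \beta_d&\text{if }d\neq c.\end{cases}
\]
\end{lemma}

\begin{proof}
For a module $M$, define
\[
S_c(M):=\ker z^c\big/\bigl(\ker z^{c-1}+z\ker z^{c+1}\bigr),
\]
with all kernels taken in $M$. This is an additive functor. It vanishes on $R/(z^d)$ for $d\neq c$, and on $C:=R/(z^c)$ it equals $C/zC$. Thus $\dim S_c(M)=m_c(\type(M))$. The pairing $(v,\phi)\mapsto\phi(z^{c-1}v)$ identifies $S_c(M^*)$ with $S_c(M)^*$, naturally in $M$.

The composite $S_c(A)\to S_c(V)\to S_c(V/B)$ is zero. By hypothesis, then, either the first map is not injective or the second is not surjective. Duality exchanges these alternatives, so we may assume the second. Write $V/B=(C\otimes_\C D)\oplus Q_0$, where $D$ is a vector space and $Q_0$ has no Jordan block of size $c$. Then $S_c(V/B)=D$. Choose a nonzero linear form on $D$ that vanishes on the image of $S_c(V)$. Extended by zero on $Q_0$, it defines a split surjection $V/B\to C$, whose kernel we call $Q$. The composite $f:V\to V/B\to C$ has $S_c(f)=0$, which means that
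\begin{equation}\label{eq.nonsplit}
f(v)\in zC\quad\text{whenever }z^cv=0.
\end{equation}

Now let
\[
E:=R/(z^{c-1})\oplus R/(z^{c+1}),\qquad g:E\to C,\quad g(x,y)=zx+y.
\]
The map $g$ is surjective. Its kernel is generated by $(1,-z)$ and is isomorphic to $C$. We claim that $f=g\tilde f$ for some homomorphism $\tilde f:V\to E$. It suffices to define $\tilde f$ on a generator $v$ of each block $R/(z^d)$ in a Jordan decomposition of $V$. If $d>c$, then $z^dE=0$, and any preimage of $f(v)$ will do. If $d\leq c$, then $f(v)\in zC$ by~\eqref{eq.nonsplit}. Since $g$ maps the first summand of $E$ isomorphically onto $zC$, we take the preimage of $f(v)$ in that summand, and it is killed by $z^d$. This proves the claim.

Define
\[
V^+:=\{(v,e)\in V\oplus E:f(v)=g(e)\},\qquad q(v,e):=v.
\]
Since $f(B)=0$, the modules $A^+:=A\oplus0$ and $B^+:=B\oplus0$ lie in $V^+$, and $q$ maps them isomorphically onto $A$ and $B$. The map $v\mapsto(v,\tilde f(v))$ is a section of $q$, and $\ker q\cong\ker g$. Hence $V^+\cong V\oplus C$. On the other hand, $V^+/B^+$ is the fiber product of $V/B\cong Q\oplus C$ and $E$ over $C$, so $V^+/B^+\cong Q\oplus E$. It follows that
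\[
\beta_d(V^+,A^+,B^+)-\beta_d=2\dim z^dC-\dim z^dE.
\]
The right side is $-1$ if $d=c$ and $0$ otherwise.
\end{proof}

\begin{rem}
The exact sequence $0\to C\to E\to C\to0$ above is the almost split sequence ending in $C$. The existence of $\tilde f$ is the defining lifting property of such sequences~\cite{ARS}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop.steps}(1)]
Fix $\tau$. We show that every triple $(V,A,B)$ satisfying~\eqref{eq.beta} has $(A,B)$ in the closure of $\cu_{2,\tau}$. The proof is by induction on the nonnegative integer $\sum_d\beta_d$, with the module $V$ allowed to vary.

If $m_c(\mu)+m_c(\rho)\leq m_c(\lambda)$ for all $c$, then $\lambda=\mu\cup\sigma\cup\rho$ for a partition $\sigma$, and $\beta_c=r_c(\sigma)$. Condition~\eqref{eq.beta} says that $\tau\dle\sigma$, so Lemma~\ref{lem.enough} gives the result.

Otherwise choose $c$ with $m_c(\mu)+m_c(\rho)>m_c(\lambda)$. By~\eqref{eq.second.difference} and~\eqref{eq.beta},
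\begin{align*}
2r_c(\tau)\leq r_{c-1}(\tau)+r_{c+1}(\tau)&\leq\beta_{c-1}+\beta_{c+1}\\
&=2\beta_c+m_c(\lambda)-m_c(\mu)-m_c(\rho)<2\beta_c.
\end{align*}
Thus $r_c(\tau)\leq\beta_c-1$. Pass to the dual triple if necessary and apply Lemma~\ref{lem.enlarge}. The triple $(V^+,A^+,B^+)$ still satisfies~\eqref{eq.beta}, and its value of $\sum_d\beta_d$ is smaller. By induction, $(A^+,B^+)$ lies in the closure of the set of pairs $(A',B')$ in $V^+$ with $\type(B'/A')\dge\tau$.

The pairs with $B'\cap\ker q=0$ form an open neighborhood of $(A^+,B^+)$. On it, $(A',B')\mapsto(q(A'),q(B'))$ is a morphism to $\cp_\gamma(V)$. This morphism preserves the type of the middle subquotient and sends $(A^+,B^+)$ to $(A,B)$. Hence $(A,B)$ lies in the closure of $\cu_{2,\tau}$.
\end{proof}

\begin{example}
Take $\lambda=(2,2)$, $A=0$, $B=\ker z$, and $\tau=(2)$. Then $\rho=(1,1)$ and $(\beta_0,\beta_1,\beta_2)=(2,2,0)$. No other submodule has a quotient of type $(1,1)$, so $B$ cannot move unless $\rho$ changes. Lemma~\ref{lem.enlarge} with $c=1$ produces $V^+$ of type $(2,2,1)$ with $V^+/B^+$ of type $(2,1)$. Since $(2,2,1)=(2)\cup(2,1)$, Lemma~\ref{lem.enough} deforms $B^+$ to submodules of type $(2)$. Their images in $V$ give the required deformation of $B$.
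\end{example}

We turn to Proposition~\ref{prop.steps}(2). The proof of the next lemma adapts to families the argument, using chains of projective lines, by which Spaltenstein showed that Springer fibers are pure dimensional~\cite{Spaltenstein77}.

\begin{lemma}\label{lem.family}
Let $\mathcal E$ be a vector bundle on an irreducible variety $Z$, equipped with a nilpotent endomorphism $z$ of generic Jordan type $\mu$. Then every irreducible component of
\[
Y:=\{(x,F_\bullet):x\in Z,\ F_\bullet\in\cb(\mathcal E_x)\}
\]
has dimension at least $\dim Z+n(\mu)$.
\end{lemma}

\begin{proof}
Put $d=\dim Z+n(\mu)$, and let $Y'$ be the union of the components of $Y$ of dimension at least $d$. We must show that $Y'=Y$. The general fiber of $Y\to Z$ has dimension $n(\mu)$, so some component of $Y'$ dominates $Z$. The map is proper, so $Y'$ meets every fiber.

Any two flags $F_\bullet,F'_\bullet\in\cb(M)$ are joined by a sequence in $\cb(M)$ whose consecutive terms differ in a single subspace. Indeed, by induction on $\dim M$ this holds when $F_1=F'_1$. If $F_1\neq F'_1$, we join $F_\bullet$ to a flag beginning with $F_1\subset F_1+F'_1$, replace $F_1$ by $F'_1$, and join the result to $F'_\bullet$. It therefore suffices to prove the following: if $(x,F_\bullet)\in Y'$ and $(x,F'_\bullet)\in Y$ differ only in the $j$-th subspace, then $(x,F'_\bullet)\in Y'$.

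Let $K$ be a component of $Y'$ through $(x,F_\bullet)$. Let $p$ be the $\mathbb P^1$-bundle projection from the full flag bundle of $\mathcal E$ that forgets the $j$-th subspace. Then $K':=p^{-1}(p(K))$ is closed and irreducible, and it contains both $K$ and $(x,F'_\bullet)$. If $K'=K$ we are done. Otherwise $\dim K'\geq d+1$. At each point of $K'$, all subspaces except possibly the $j$-th are $z$-invariant. So $K'\cap Y$ is the zero locus on $K'$ of the map of line bundles $F_j/F_{j-1}\to F_{j+1}/F_j$ induced by $z$. By Krull's theorem, every component of $K'\cap Y$ has dimension at least $d$. Thus $K'\cap Y\subseteq Y'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.steps}(2)]
Let $a=\dim V_{i-1}$ and $b=\dim V/V_i$. By hypothesis, $(V_{i-1},V_i)$ lies on an irreducible component $Z$ of $\cp_{(a,\alpha_i,b)}(V)$ whose three subquotients have generic types $\mu',\nu',\rho'$ with $\nu'\dge\tau$. By Proposition~\ref{prop.strata} and~\eqref{eq.rep},
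\[
\dim Z=n(\lambda)-n(\mu')-n(\nu')-n(\rho').
\]
Refine $V_\bullet$ below $V_{i-1}$ and above $V_i$ to a point $W_\bullet$ of $\cp_\delta(V)$, where $\delta=(1^a,\alpha_i,1^b)$. We apply Lemma~\ref{lem.family} twice. First use the bundle on $Z$ with fibers $A$, and choose a component $Z_1$ of the resulting variety through the point determined by $W_\bullet$. Then $\dim Z_1\geq\dim Z+n(\mu')$. Next use the bundle on $Z_1$ with fibers $V/B$, whose generic type is dominated by $\rho'$. In view of~\eqref{eq.strict}, we obtain an irreducible closed subvariety $Z_2\subseteq\cp_\delta(V)$ that contains $W_\bullet$, maps into $Z$, and satisfies
\[
\dim Z_2\geq\dim Z+n(\mu')+n(\rho')=n(\lambda)-n(\nu').
\]
Let $\nu''$ be the generic type of $B/A$ on $Z_2$. Since $Z_2$ maps into $Z$, we have $\nu''\dle\nu'$. Lemma~\ref{lem.upper} gives $n(\nu'')\leq n(\nu')$, so $\nu''=\nu'\dge\tau$ by~\eqref{eq.strict}. The projection $\cp_\delta(V)\to\cp_\alpha(V)$ therefore maps a dense subset of $Z_2$ into $\cu_{i,\tau}$, and it maps $W_\bullet$ to $V_\bullet$.
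\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.deform}]
We have already seen that~\eqref{eq.criterion} is necessary. If it holds, apply Proposition~\ref{prop.steps}(1) to the pair $(V_{i-1},V_i)$, and then apply Proposition~\ref{prop.steps}(2).
\end{proof}

\section{All components of parabolic and standard Hessenberg varieties}\label{sec.components}

We now use Theorem~\ref{thm.deform} to decide which strata are dense in a component.

\subsection{Parabolic Hessenberg functions}

\begin{definition}\label{def.saturated}
We call $T\in\RPP(\lambda,\alpha)$ \emph{saturated} if there is no index $i\in[k]$ and no partition $\tau$ strictly dominating $\sh_T(i-1,i)$ such that
\[
\sh_T(0,i-1)\cup\tau\cup\sh_T(i,k)\dle\lambda.
\]
\end{definition}

\begin{thm}\label{thm.steinberg}
Let $V$ be a module of type $\lambda$. The map $T\mapsto\overline{\cp_T}$ is a bijection from the saturated elements of $\RPP(\lambda,\alpha)$ to the irreducible components of $\cp_\alpha(V)$, and $\dim\overline{\cp_T}=n(\lambda)-\rep(T)$.
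\end{thm}

\begin{proof}
The strata $\cp_T$ are disjoint, locally closed, and irreducible, so their closures are distinct. By Proposition~\ref{prop.strata}, it remains to show that $\overline{\cp_T}$ is a component exactly when $T$ is saturated.

Suppose $T$ is not saturated, and take $i$ and $\tau$ as in Definition~\ref{def.saturated}. A general point of $\cp_T$ satisfies~\eqref{eq.criterion}, so $\overline{\cp_T}\subseteq\overline{\cu_{i,\tau}}$ by Theorem~\ref{thm.deform}. But $\overline{\cp_T}$ is disjoint from $\cu_{i,\tau}$, because the type of $V_i/V_{i-1}$ is dominated by $\sh_T(i-1,i)$ at each of its points. Hence $\overline{\cp_T}$ contains no nonempty open subset of $\cp_\alpha(V)$, and it is not a component.

Now suppose $T$ is saturated and $\cp_T\subseteq\overline{\cp_{T'}}$. Then $\sh_T(i,j)\dle\sh_{T'}(i,j)$ for all $i\leq j$. Applying~\eqref{eq.union} at a general point of $\cp_{T'}$ gives
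\[
\sh_T(0,i-1)\cup\sh_{T'}(i-1,i)\cup\sh_T(i,k)\dle\lambda.
\]
Since $T$ is saturated, $\sh_{T'}(i-1,i)=\sh_T(i-1,i)$ for every $i$. By~\eqref{eq.rep} the two strata have the same dimension, so $T=T'$.
\end{proof}

\begin{rem}\label{rem.test}
Saturation can be tested without listing the partitions $\tau$. Fix $i$, put $\nu=\sh_T(i-1,i)$, and let $\pi=\sh_T(0,i-1)\cup\nu\cup\sh_T(i,k)$. By Proposition~\ref{prop.strata} and~\eqref{eq.union}, $\pi\dle\lambda$. Moving a box from a part $q$ of $\nu$ to another part $p\geq q$ adds $1$ to $r_c(\nu)$ for $q\leq c\leq p$ and changes no other $r_c(\nu)$. Every partition strictly dominating $\nu$ dominates the result of such a move. So $T$ is saturated if and only if, for each $i$ and each $1\leq u<\ell(\nu)$, there is an integer $c$ with
\[
\nu_{u+1}\leq c\leq\nu_u\qquad\text{and}\qquad r_c(\pi)=r_c(\lambda).
\]
\end{rem}

A semistandard tableau is saturated, since each $\sh_T(i-1,i)$ has at most one row. These tableaux give the $K_{\lambda\alpha}$ components of dimension $n(\lambda)$ found by Steinberg and Shimomura.

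\begin{example}
For $\lambda=\alpha=(2,1,1)$ there are three reverse plane partitions:
\[
T_1=\begin{ytableau}1&1\\2\\3\end{ytableau}\qquad\quad
T_2=\begin{ytableau}1&2\\1\\3\end{ytableau}\qquad\quad
T_3=\begin{ytableau}1&3\\1\\2\end{ytableau}
\]
The first is semistandard. For the other two, the only case to test is $i=1$ and $\tau=(2)$. We have $\sh_{T_2}(1,3)=(1,1)$ and $(2)\cup(1,1)\dle\lambda$, so $T_2$ is not saturated. We have $\sh_{T_3}(1,3)=(2)$ and $(2)\cup(2)\ntrianglelefteq\lambda$, so $T_3$ is saturated. Thus $\cp_\alpha(V)$ has two components, of dimensions $3$ and $2$. The subquotients $V_i/V_{i-1}$ have the same types on $\cp_{T_2}$ as on $\cp_{T_3}$, so those types alone do not decide whether a stratum gives a component.
\end{example}

For the rest of this section $\mx$ is an arbitrary $n\times n$ matrix, with distinct eigenvalues $x_1,\ldots,x_m$. The generalized eigenspace $V^{(s)}$ for $x_s$ is a module on which $z$ acts as $\mx-x_s$. Let $\lambda^{(s)}$ be its type, and put $n(\mx):=\sum_sn(\lambda^{(s)})$. An invariant subspace is the direct sum of its intersections with the $V^{(s)}$, and the dimensions of these intersections are locally constant in families. We therefore have a decomposition into open and closed subsets
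\begin{equation}\label{eq.product}
\cp_\alpha(\mx)\cong\bigsqcup_{\alpha^{(1)}+\cdots+\alpha^{(m)}=\alpha}\ \prod_{s=1}^m\cp_{\alpha^{(s)}}(V^{(s)}).
\end{equation}
A \emph{filling} of $\mx$ with content $\alpha$ is a tuple $\bT=(T^{(1)},\ldots,T^{(m)})$ with $T^{(s)}\in\RPP(\lambda^{(s)},\alpha^{(s)})$ and $\sum_s\alpha^{(s)}=\alpha$. It indexes the irreducible stratum $\cp_\bT:=\prod_s\cp_{T^{(s)}}$ of $\cp_\alpha(\mx)$.

\begin{cor}\label{cor.parabolic}
The irreducible components of $\Hess(\mx,\hess_\alpha)$ are in bijection with the fillings $\bT$ of content $\alpha$ in which every $T^{(s)}$ is saturated. The component indexed by $\bT$ is the preimage of $\overline{\cp_\bT}$, and its dimension is
\[
n(\mx)-\sum_{s=1}^m\rep(T^{(s)})+\sum_{i=1}^k\binom{\alpha_i}{2}.
\]
\end{cor}

\begin{proof}
The components of $\cp_\alpha(\mx)$ are given by Theorem~\ref{thm.steinberg} and~\eqref{eq.product}. As in~\cite{Precup-Tymoczko}, the projection $\Hess(\mx,\hess_\alpha)\to\cp_\alpha(\mx)$ is a locally trivial bundle whose fiber is the product of full flag varieties $\prod_i\Fl(\C^{\alpha_i})$.
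\end{proof}

\subsection{The standard Hessenberg function}

An invariant subquotient of $\C^n$ is \emph{cyclic} if it is generated under $\mx$ by one vector. This happens exactly when it has at most one Jordan block for each eigenvalue, which is an open condition. By Proposition~\ref{prop.strata} and~\eqref{eq.rep}, the stratum $\cp_\bT$ contains a flag with all $V_i/V_{i-1}$ cyclic if and only if every $T^{(s)}$ is semistandard. We call $\bT$ a \emph{semistandard filling with $k$ letters} if every $T^{(s)}$ is semistandard and the content $(\alpha_1,\ldots,\alpha_k)$ of $\bT$ has no zero part. In that case $\dim\cp_\bT=n(\mx)$.

Given $F_\bullet\in\Hess(\mx,\hess_\Delta)$, list its $\mx$-invariant members as $0=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_k=\C^n$. If $F_j$ is not invariant, then $F_{j+1}=F_j+\mx F_j$. So $V_i/V_{i-1}$ is cyclic, and the flag that $F_\bullet$ induces on it has the form
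\[
\langle v\rangle\subset\langle v,\mx v\rangle\subset\langle v,\mx v,\mx^2v\rangle\subset\cdots
\]
for a generator $v$. Conversely, an invariant flag $V_\bullet$ with nonzero cyclic subquotients, together with a generating line in each of them, determines a point of $\Hess(\mx,\hess_\Delta)$ whose invariant members are exactly the $V_i$.

For a semistandard filling $\bT$ with $k$ letters, let $\ch_\bT$ be the set of $F_\bullet\in\Hess(\mx,\hess_\Delta)$ whose invariant members form a flag in $\cp_\bT$. These locally closed sets partition $\Hess(\mx,\hess_\Delta)$. By the previous paragraph, $\ch_\bT$ is isomorphic to a nonempty open subset of the bundle over $\cp_\bT$ with fibers $\prod_i\mathbb P(V_i/V_{i-1})$. It is therefore irreducible, and
\begin{equation}\label{eq.dim.standard}
\dim\ch_\bT=n(\mx)+n-k.
\end{equation}

\begin{definition}\label{def.fusible}
Let $T$ be a semistandard tableau of shape $\lambda$ and content $(\alpha_1,\ldots,\alpha_k)$. An index $i\in[k-1]$ is \emph{fusible} in $T$ if
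\[
\sh_T(0,i-1)\cup(\alpha_i+\alpha_{i+1})\cup\sh_T(i+1,k)\dle\lambda.
\]
It is \emph{fusible} in a semistandard filling $\bT$ if it is fusible in every $T^{(s)}$.
\end{definition}

\begin{thm}\label{thm.standard}
The map $\bT\mapsto\overline{\ch_\bT}$ is a bijection from the semistandard fillings of $\mx$ with no fusible index to the irreducible components of $\Hess(\mx,\hess_\Delta)$. If $\bT$ has $k$ letters, then its component has dimension $n(\mx)+n-k$.
\end{thm}

\begin{proof}
Let $\bT$ be a semistandard filling of content $\alpha=(\alpha_1,\ldots,\alpha_k)$, and let $F_\bullet$ be a general point of $\ch_\bT$. For $i\in[k-1]$, let $\gamma$ be obtained from $\alpha$ by replacing $\alpha_i,\alpha_{i+1}$ with their sum. Let $W_\bullet\in\cp_\gamma(\mx)$ consist of the invariant members of $F_\bullet$ other than $V_i$. All subquotients $W_j/W_{j-1}$ with $j\neq i$ are cyclic, and they remain so near $W_\bullet$. Apply Theorem~\ref{thm.deform} in each factor of~\eqref{eq.product}, with $\tau$ a one-row partition. This shows that
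\begin{equation}\label{eq.fusible}
\parbox{0.8\textwidth}{$i$ is fusible in $\bT$ if and only if $W_\bullet$ lies in the closure of the set of flags in $\cp_\gamma(\mx)$ whose consecutive subquotients are all cyclic.}
\end{equation}

Suppose first that $i$ is fusible. By~\eqref{eq.fusible}, $W_\bullet$ lies in $\overline{\cp_{\bT'}}$ for some semistandard filling $\bT'$ of content $\gamma$. The preimage $Z$ of $\overline{\cp_{\bT'}}$ in the full flag variety is irreducible of dimension $n(\mx)+\sum_j\binom{\gamma_j}{2}$, and it contains $F_\bullet$. In a local frame on $Z$ adapted to the full flag, $\mx$ is block upper triangular with blocks of sizes $\gamma_j$. The Hessenberg condition says that the entries below the subdiagonal vanish in each diagonal block. These are $\sum_j\binom{\gamma_j-1}{2}$ equations. By Krull's theorem, the dimension of $Z\cap\Hess(\mx,\hess_\Delta)$ at $F_\bullet$ is at least
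\[
n(\mx)+\sum_{j=1}^{k-1}(\gamma_j-1)=\dim\ch_\bT+1.
\]
As $F_\bullet$ is general in $\ch_\bT$, the closure of $\ch_\bT$ is not a component.

Conversely, suppose that $\overline{\ch_\bT}$ is not a component. Then $\ch_\bT\subseteq\overline{\ch_{\bT'}}$ for a semistandard filling $\bT'$ with $k'<k$ letters. Let $D$ and $D'$ be the sets of dimensions of the nonzero invariant members of flags in $\ch_\bT$ and in $\ch_{\bT'}$. Invariance is a closed condition, so $D'\subsetneq D$. Choose $i\in[k-1]$ such that $a:=\alpha_1+\cdots+\alpha_i$ does not belong to $D'$.

On $\Hess(\mx,\hess_\Delta)$, the subspace $F_j$ is invariant exactly when the map of line bundles $F_j/F_{j-1}\to F_{j+1}/F_j$ induced by $\mx$ vanishes. Impose this equation on $\overline{\ch_{\bT'}}$ for each of the $k-k'-1$ elements $j$ of $D\setminus(D'\cup\{a\})$. The resulting closed set has a component $Z'$ containing $\ch_\bT$, and
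\[
\dim Z'\geq\bigl(n(\mx)+n-k'\bigr)-(k-k'-1)=n(\mx)+n-(k-1).
\]
By~\eqref{eq.dim.standard}, a general flag in $Z'$ has at most $k-1$ nonzero invariant members. These must be exactly its members with dimensions in $D\setminus\{a\}$, so their consecutive subquotients are cyclic. Projecting $Z'$ to $\cp_\gamma(\mx)$ and using~\eqref{eq.fusible}, we see that $i$ is fusible in $\bT$.
\end{proof}

\begin{example}
Let $\mx$ be nilpotent of type $(2,2)$. A partition of $4$ is dominated by $(2,2)$ exactly when its parts are at most $2$. So $i$ is fusible if and only if $\alpha_i+\alpha_{i+1}\leq2$. The tableaux with no fusible index are
\[
\begin{ytableau}1&1\\2&2\end{ytableau}\qquad\text{and}\qquad\begin{ytableau}1&2\\2&3\end{ytableau}\,,
\]
and $\Hess(\mx,\hess_\Delta)$ has two components, of dimensions $4$ and $3$.
\end{example}

\begin{example}
If $\mx$ is semisimple, each $T^{(s)}$ is a single column, and $i$ is fusible in it unless it contains both $i$ and $i+1$. The components are thus indexed by sequences of nonempty sets of eigenvalues in which consecutive sets intersect and each eigenvalue occurs as many times as its multiplicity. This is the type $A$ case of the setting of~\cite{Insko-Precup}.
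\end{example}

\subsection{Pure dimensionality}

\begin{cor}\label{cor.pure}
The variety $\Hess(\mx,\hess_\Delta)$ is pure dimensional if and only if either every $\lambda^{(s)}$ has one part, or exactly one of them, say $\lambda$, has more than one part, and it satisfies $\lambda_2=1$ or $\lambda_3=1$.
\end{cor}

\begin{proof}
Let $\ell=\max_s\ell(\lambda^{(s)})$. Every semistandard filling has at least $\ell$ letters, and some filling has exactly $\ell$. By~\eqref{eq.dim.standard} and Theorem~\ref{thm.standard}, the variety fails to be pure dimensional exactly when some semistandard filling with $k>\ell$ letters has no fusible index.

Suppose that two of the partitions have $\ell$ and $\ell'$ parts, with $\ell'\geq2$. Fill the successive rows of the first with the letters $1,\ldots,\ell$, and those of the second with $\ell,\ldots,\ell+\ell'-1$. Fill row $j$ of every other partition with $j$. For each index $i$, the letters $i$ and $i+1$ fill two adjacent rows of some $T^{(s)}$. The left side in Definition~\ref{def.fusible} is then obtained from $\lambda^{(s)}$ by merging these two parts, so $i$ is not fusible. Hence the variety is not pure dimensional.

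By~\eqref{eq.union}, an index $i$ is fusible in $T^{(s)}$ whenever $\lambda^{(s)}$ has one part, or one of the letters $i,i+1$ is missing from $T^{(s)}$. This settles the case $\ell=1$. It also reduces the remaining case to the following question about a partition $\lambda$ with $\ell\geq2$ parts. Is there a semistandard tableau $T$ of shape $\lambda$ that uses every letter of $[k]$, for some $k>\ell$, and has no fusible index? Let $V=M_\lambda$.

\smallskip
\noindent{\sf Case 1 ($\ell=2$ and $\lambda_2\geq2$):} Let $T$ have first row $1,2,\ldots,2$ and second row $2,3,\ldots,3$. Its content is $(1,\lambda_1,\lambda_2-1)$. Both sums $\alpha_i+\alpha_{i+1}$ exceed $\lambda_1$, so no index is fusible.

\smallskip
\noindent{\sf Case 2 ($\lambda_3\geq2$):} Write $V=V'\oplus V''$ with $V''$ of type $(\lambda_2,\lambda_3)$. Build a flag $V_\bullet$ by first adding the $\ell-2$ Jordan blocks of $V'$ one at a time, ending with a block of size $\lambda_1$. Continue with a flag in $V''$ having cyclic subquotients of dimensions $1,\lambda_2,\lambda_3-1$, which exists by the tableau in Case~1. Then $V_\bullet\in\cp_T$ for a semistandard tableau $T$ with $\ell+1$ letters. Generic types dominate the types at $V_\bullet$, so it is enough to show that
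\[
\pi:=\type(V_{i-1})\cup(\alpha_i+\alpha_{i+1})\cup\type(V/V_{i+1})
\]
is never dominated by $\lambda$. If $i<\ell-2$, then $\pi$ has only $\ell-1$ parts. If $i=\ell-2$, then $\pi$ has a part equal to $\lambda_1+1$. If $i>\ell-2$, then $\pi=\type(V')\cup\pi'$ with $\pi'_1>\lambda_2$. In that case $\pi'\ntrianglelefteq(\lambda_2,\lambda_3)$, and so $\pi\ntrianglelefteq\lambda$ by the additivity of $r_c$.

\smallskip
\noindent{\sf Case 3 ($\lambda_2=1$ or $\lambda_3=1$):} Suppose that $T$ exists, and let $V_\bullet$ be general in $\cp_T$. Call $i\in[k-1]$ \emph{long} if $\alpha_i+\alpha_{i+1}>\lambda_1$. Two long indices differ by at most $1$. Otherwise we would have $|\lambda|\geq2(\lambda_1+1)+k-4>2\lambda_1+\ell-2$, which is impossible because $\lambda_3\leq1$.

Write $\ell(M)$ for the number of Jordan blocks of a module $M$. By~\eqref{eq.rank} with $c=1$, a submodule $A\subseteq V$ satisfies $\ell(A)+\ell(V/A)\geq\ell$, with equality exactly when $A\cap zV=zA$. Call $A$ \emph{neat} in $V$ if equality holds. A neat submodule is also neat in every submodule containing it.

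Since $\lambda_3\leq1$, every partition of $|\lambda|$ with at least $\ell$ parts, all at most $\lambda_1$, is dominated by $\lambda$. So if $i$ is not long, the fact that it is not fusible gives
\[
\ell(V_{i-1})+\ell(V/V_{i+1})\leq\ell-2.
\]
The subquotients $V_i/V_{i-1}$ and $V_{i+1}/V_i$ are cyclic. It follows that $V_{i-1}$, $V_i$, and $V_{i+1}$ are neat, and that $\ell(V_{i+1})=\ell(V_{i-1})+2$. In particular, both $i$ and $i+1$ occur in the first column of $T$.

As $k>\ell$, some letter $j\geq2$ does not occur in the first column. Then $j-1$ is long, and so is $j$ if $j<k$. The module $V_j/V_{j-2}$ has dimension greater than $\lambda_1$, so it is not cyclic. If $V_{j-2}$ were neat, we would get $\ell(V_j)\geq\ell(V_{j-2})+2$, and $j$ would occur in the first column. So $V_{j-2}$ is not neat. Hence $j\geq3$, the index $j-2$ is long, and so is $j-3$ if $j>3$. Long indices differ by at most $1$, which forces $j=k=3$. Then $\ell=2$ and $|\lambda|\geq\alpha_1+\alpha_2+1\geq\lambda_1+2$. This gives $\lambda_2\geq2$ and $\lambda_3=0$, a contradiction.
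\end{proof}

\begin{example}
Let $\mx$ be subregular, with Jordan types $(b,1),(b_1),\ldots,(b_{m-1})$. By Corollary~\ref{cor.pure}, the components are indexed by the semistandard fillings with two letters. There are $b\prod_s(b_s+1)$ of them, each giving a component of dimension $n-1$, in agreement with~\cite[Theorem~1.1]{GWZ}.
\end{example}

\section{Open questions}\label{sec.open}

For the Hessenberg functions treated here, the strata fiber over varieties of invariant flags with irreducible fibers of known dimension. This is what lets Theorem~\ref{thm.deform} control their closures. We do not have such a description for a general Hessenberg function.

\begin{problem}
Classify the irreducible components of $\Hess(\mx,\hess)$ for the banded functions $\hess(j)=\min(j+d,n)$ with $d\geq2$, and decide when these varieties are pure dimensional.
\end{problem}

Our results concern reduced varieties. The natural scheme structure on $\Hess(\mx,\hess_\Delta)$ can fail to be reduced already for subregular $\mx$, where the multiplicities of the components are studied in~\cite{GWZ}.

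\begin{problem}
Compute the multiplicity of the Hessenberg scheme along each component in Corollary~\ref{cor.parabolic} and Theorem~\ref{thm.standard} in terms of the filling that indexes it.
\end{problem}

Finally, Steinberg varieties are defined for every reductive group, but Lemmas~\ref{lem.enough} and~\ref{lem.enlarge} use the category of $\C[z]$-modules. It would be interesting to find the analogue of Theorem~\ref{thm.deform} for the symplectic and orthogonal groups.

\end{document}
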